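\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Folds, volume, and stretch factors in Out$(F_r)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hillen proved that an irreducible homotopy equivalence of a graph with $n$ edges, composed of $m$ folds and a graph isomorphism, has leading eigenvalue at least $(m+1)^{1/n}$. We prove this in a few lines by following the volume of the graph in its Perron--Frobenius metric. We also give short direct proofs of her two companion theorems: the bound on the number of folds by the stack score, and the classification of the graphs that carry a single fold map.
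\end{abstract}

\maketitle

\section{Introduction}

Let $F_r$ be the free group of rank $r\geq 2$. By work of Bestvina and Handel \cite{BH92}, the stretch factor of an irreducible element of Out$(F_r)$ is the leading eigenvalue $\lambda_f$ of the transition matrix of an irreducible train track map $f:\G\to\G$. By work of Stallings \cite{Sta83}, $f$ factors into folds followed by a graph isomorphism. The main theorem of \cite{Hil25} says that many folds force a large eigenvalue.

\begin{thmA}[Hillen]
Let $\G$ be a graph with $n$ edges, and let $f:\G\to\G$ be an irreducible homotopy equivalence graph map. If $f$ has a fold decomposition with $m$ folds, then
$$(m+1)^{\frac1n}\leq\lambda_f.$$
\end{thmA}

Both proofs in \cite{Hil25} have two stages. The first stage shows that $m\leq\sum_e(|f(e)|-1)$. It treats the three types of fold separately and then matches partial folds with complete folds by counting vertices. The second stage bounds that sum by $\lambda_f^n-1$. In general this is done with stacks and a weighted stack graph. For primitive matrices there is a shorter route, which \cite{Hil25} credits to Tsang, through an inequality of Ham and Song \cite[Lemma 3.1]{HS07}. Ham and Song prove their inequality by counting paths that leave a spanning tree, and their argument applies to irreducible matrices too. Agol \cite{Ago11} bounds the length of a splitting sequence on a surface in two similar stages.

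We use neither stage. Give $\G$ the metric that $f$ stretches by $\lambda=\lambda_f$, scaled so that a shortest edge $e$ has length $1$, and let $V$ be the volume of $\G$. Then:
\begin{itemize}
\item the folds reduce the volume from $\lambda V$ to $V$, and each removes at least $1$;
\item the paths $e,f(e),\dots,f^{n-1}(e)$ cover $\G$.
\end{itemize}
Therefore
$$m\ \leq\ (\lambda-1)V\ \leq\ (\lambda-1)(1+\lambda+\dots+\lambda^{n-1})\ =\ \lambda^n-1 .$$
This is the whole proof. It treats all folds alike, and the only result it quotes is the Perron--Frobenius theorem.

The ingredients are familiar. The metric is that of \cite{BH92}. The loss of volume under folding is a metric form of Stallings' observation that folding terminates, and it is standard for folding paths in Outer space (see for instance \cite{FM11}). Iterating a shortest edge until it has reached every other edge is the starting point of both \cite{HS07} and \cite{Hil25}. Our contribution is to compare both $m$ and $\lambda^n$ with the volume, which removes the counting from the earlier proofs.

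The other two theorems of \cite{Hil25} also have short proofs. The first concerns the stack score $\mathfrak S(\G)$, recalled in Definition \ref{score}.

\begin{thmB}[Hillen]
Let $f:\G\to\G$ be an irreducible expanding homotopy equivalence graph map that permutes the vertices of $\G$. Then every fold decomposition of $f$ has at least $\mathfrak S(\G)$ folds.
\end{thmB}

For the second, let $R_r$ be the rose with $r$ petals. Let $\Delta_k^{\pm}$ be the graph obtained from a triangle by replacing its sides with $k$, $k$ and $k\pm1$ parallel edges.

\begin{thmC}[Hillen]
Let $\G$ be a connected graph of rank $r$ that carries an irreducible homotopy equivalence graph map $f:\G\to\G$ with a single fold. Then $\G$ is isomorphic to $R_r$, or to $\Delta_k^-$ with $r=3k-3$, or to $\Delta_k^+$ with $r=3k-1$, where $k\geq2$. In particular, $\G\cong R_r$ if $r\equiv1$ mod $3$.
\end{thmC}

Our proof of Theorem B keeps Hillen's plan of extending the non-mixing part of $f$ to an automorphism of a supergraph. Mixing edges come from Algom-Kfir and Rafi \cite{AKR15}. We use one supergraph for all $f$, and so avoid describing the stacks. Our proof of Theorem C keeps her observation that two vertex orbits would give a bipartite graph. It replaces Theorem B and the analysis of polygonal graphs by the remark that the fold produces a triangle. Single fold maps representing principal outer automorphisms were classified earlier in \cite{AHLP24}.

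\medskip
\noindent\textbf{Structure of the Paper.} Section \ref{background} fixes definitions. Section \ref{lower} proves Theorem A. Sections \ref{symmetry} and \ref{single} prove Theorems B and C, and the three proofs are independent. Section \ref{further} records two by-products of the volume argument.

\section{Background}\label{background}

Our conventions are those of \cite{Hil25}. Graphs are finite and may have loops and multiple edges. We write $\V\G$ and $\E\G$ for the sets of vertices and edges. Edges are counted and compared without regard to orientation, except inside an edge path, where $\overline e$ denotes the reverse of $e$.

\begin{df}(Graph Map)
A \emph{graph map} sends vertices to vertices and edges to nonempty edge paths, respecting endpoints and reversal. Paths are never tightened, and $|u|$ is the number of edges in the path $u$. An edge $e$ is \emph{mixing} for $f$ if $|f(e)|>1$. We write $\mu(f)$ for the number of mixing edges.
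\end{df}

\begin{df}(Irreducible, Expanding)
The \emph{transition matrix} $T(f)$ of $f:\G\to\G$ has as its $(a,b)$ entry the number of times $f(a)$ traverses $b$ in either direction. Its spectral radius is $\lambda_f$. The map $f$ is \emph{irreducible} if all vertices of $\G$ have valence at least $3$ and, for all edges $a,b$, some path $f^k(a)$ with $k\geq1$ traverses $b$. It is \emph{expanding} if $|f^k(e)|\to\infty$ for every edge $e$.
\end{df}

\begin{df}(Folds)\label{folds}
A \emph{fold} $p:G\to G'$ is the quotient map that identifies initial segments of two edges $a,b$ leaving a common vertex. There are three types, according to whether one, both or neither of the segments is a whole edge. Edges not listed below are sent to edges of the same name.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|c|c}
type & map & $|\E G'|-|\E G|$ & $\mu(p)$\\ \hline
proper full & $a\mapsto ca',\ \ b\mapsto c$ & $0$ & $1$\\
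complete & $a\mapsto c,\ \ b\mapsto c$ & $-1$ & $0$\\
partial & $a\mapsto ca',\ \ b\mapsto cb'$ & $1$ & $2$
\end{tabular}
\end{center}
In every case, \emph{the paths $p(e)$, $e\in\E G$, together traverse the edge $c$ twice and every other edge of $G'$ once.} We call $c$ the \emph{doubled edge}. A \emph{fold decomposition} of $f:\G\to\G$ with $m$ folds is a factorization
$$f=h\circ f_m\circ\dots\circ f_1,$$
where $\G_1=\G$, each $f_i:\G_i\to\G_{i+1}$ is a fold, and $h:\G_{m+1}\to\G$ is a graph isomorphism.
\end{df}

One may also allow the partial fold $a\mapsto ca'\overline c$ of the two ends of a loop. It doubles $c$, adds one edge and has one mixing edge, so the proofs below apply to it unchanged.

\begin{thm}[Perron--Frobenius, see {\cite[Chapter 1]{Sen81}}]\label{PF}
The spectral radius of an irreducible non-negative square matrix is an eigenvalue, and it has an eigenvector with positive entries.
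\end{thm}

\section{Lower Bound Proof}\label{lower}

\begin{proof}[Proof of Theorem A]
Put $\lambda=\lambda_f$. Use the entries of a positive right eigenvector of $T(f)$ as edge lengths $\ell$, so that $\ell(f(u))=\lambda\ell(u)$ for every edge path $u$. Scale $\ell$ so that a shortest edge $e$ has length $1$, and let $V$ be the sum of the edge lengths of $\G$.

For a graph map $g:G\to\G$, let $\vol(g)=\sum_{a\in\E G}\ell(g(a))$ be the volume of $G$ in the pulled back metric. If $p$ is a fold onto $G$ with doubled edge $c$, then
$$\vol(g\circ p)=\vol(g)+\ell(g(c))\geq\vol(g)+1,$$
since $g(c)$ is a nonempty edge path. Apply this $m$ times to $f=h\circ f_m\circ\dots\circ f_1$. As $\vol(h)=V$ and $\vol(f)=\lambda V$, we get
\begin{equation}\label{one}
m\leq(\lambda-1)V.
\end{equation}
In particular $\lambda\geq1$.

By irreducibility, every edge can be reached from $e$ by steps that pass from an edge $a$ to an edge of $f(a)$. A shortest such chain repeats no edge, so it has at most $n-1$ steps. Hence the paths $e,f(e),\dots,f^{n-1}(e)$ cover $\G$, and
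\begin{equation}\label{two}
V\leq1+\lambda+\dots+\lambda^{n-1}.
\end{equation}
Together, \eqref{one} and \eqref{two} give $m\leq\lambda^n-1$.
\end{proof}

\section{Latent Symmetry}\label{symmetry}

\begin{df}(Stack Score \cite{Hil25})\label{score}
Let $G$ be a graph containing $\G$ with $\V G=\V\G$, and let $\psi$ be an automorphism of $G$. Let $\sim_\psi$ be the equivalence relation on $\E\G$ generated by $a\sim_\psi\psi(a)$ for those $a$ with $\psi(a)\in\E\G$. The \emph{stack score} $\mathfrak S(\G)$ is the least number of $\sim_\psi$ classes, over all such pairs $(G,\psi)$.
\end{df}

\begin{proof}[Proof of Theorem B]
Fix a decomposition with $m$ folds. We show that $\mathfrak S(\G)\leq\mu(f)\leq m$.

First, distinct edges have distinct images under $f$, even up to reversal. Suppose instead that $f(a)=f(b)$ for suitable orientations of distinct edges $a$ and $b$. Since $f$ is injective on vertices, $a\overline b$ is a closed path. It is essential and its image is null-homotopic, which is impossible for a homotopy equivalence.

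\smallskip
\noindent\emph{Claim: $\mu(f)\leq m$.} Assign to each mixing edge of $f$ the first fold $f_i$ that lengthens its image. Its image in $\G_i$ is then a mixing edge of $f_i$. By the previous paragraph, distinct edges of $\G$ have distinct images in $\G_i$, so at most $\mu(f_i)$ edges are assigned to $f_i$. The table in Definition \ref{folds} and the isomorphism $\G_{m+1}\cong\G_1$ now give
$$\mu(f)\leq\sum_{i=1}^m\mu(f_i)\leq\sum_{i=1}^m\bigl(1+|\E\G_{i+1}|-|\E\G_i|\bigr)=m.$$

\noindent\emph{Claim: $\mathfrak S(\G)\leq\mu(f)$.} Let $n=|\E\G|$. Add edges to $\G$ to form a graph $G$ with exactly $n$ edges on each set $P$ of one or two endpoints. The map $f$ sends the non-mixing edges of $\G$ on $P$ injectively to edges on $f(P)$. Extend this to a bijection from the $n$ edges of $G$ on $P$ to the $n$ edges on $f(P)$. These bijections and the vertex permutation define an automorphism $\psi$ of $G$ that agrees with $f$ on the non-mixing edges.

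Since $f$ is expanding, for each edge $a$ there is a first $k\geq0$ such that $f^k(a)$ is a mixing edge. Then $a\sim_\psi f(a)\sim_\psi\dots\sim_\psi f^k(a)$. So every class contains a mixing edge, and there are at most $\mu(f)$ classes.
\end{proof}

As in \cite{Hil25}, Theorems A and B combine to give the following.

\begin{cor}[Hillen]
If $f:\G\to\G$ satisfies the hypotheses of Theorem B and $n=|\E\G|$, then $(\mathfrak S(\G)+1)^{1/n}\leq\lambda_f$.
\end{cor}

\section{Single Fold Maps}\label{single}

\begin{proof}[Proof of Theorem C]
Write $f=h\circ f_1$ and $n=|\E\G|$. The fold $f_1$ preserves the number of edges, so it is a proper full fold $a\mapsto ca'$. Hence $f$ acts on the vertices by a permutation $\sigma$.

Sending $a$ to $h(a')$ and every other edge to its image under $f$ defines a permutation of $\E\G$. A cycle of this permutation that missed $a$ would be a proper $f$-invariant set of edges. By irreducibility, then, the permutation is an $n$-cycle. So we may label and orient the edges so that
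$$f:\ e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto h(c)\,e_1 .$$
Let $P_1$ be the set of endpoints of $e_1$, and put $P_{i+1}=\sigma(P_i)$ for all $i\geq1$. Then $P_i$ is the set of endpoints of $e_i$ for $i\leq n$, and $P_{n+1}$ is the set of endpoints of the path $h(c)e_1$. If $P_1$ is a single vertex, then every edge is a loop, and $\G\cong R_r$ because $\G$ is connected.

Otherwise every $P_i$ has two elements. Let $H$ be the simple graph on $\V\G$ whose edges are the sets $P_i$, $i\geq1$. It is connected because $\G$ is. Let $x,y,z$ be the successive vertices of the path $h(c)e_1$. The sets $\{x,y\}$, $\{y,z\}=P_1$ and $\{x,z\}=P_{n+1}$ are all edges of $H$. Hence $x,y,z$ are distinct and span a triangle in $H$.

If $y$ and $z$ were in different $\sigma$-orbits, every edge of $H$ would join these two orbits, and $H$ would be bipartite. So $z=\sigma^d(y)$ for some $d$, and every edge of $H$ has the form $\{w,\sigma^d(w)\}$. Thus each vertex $w$ has at most two neighbors, $\sigma^{d}(w)$ and $\sigma^{-d}(w)$. A connected graph with valences at most $2$ that contains a triangle is that triangle.

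It follows that the periodic sequence $P_1,P_2,\dots$ has least period $3$. That is, $e_1,\dots,e_n$ are dealt in rotation to the three sides of $H$. Since $P_{n+1}\neq P_1$, we have $n=3k\pm1$ for some $k$, and so $\G\cong\Delta_k^\pm$. The valence condition gives $2n\geq9$, so $k\geq2$. Finally $r=n-2$, which is $3k-3$ for $\Delta_k^-$ and $3k-1$ for $\Delta_k^+$.
\end{proof}

\section{Further Observations}\label{further}

\subsection{Weighted folds}
Section \ref{lower} did not use the valence condition or the hypothesis that $f$ is a homotopy equivalence. It also proves slightly more than was stated. Let $t_i\geq1$ be the length of the image in $\G$ of the edge doubled by $f_i$. Then
$$t_1+\dots+t_m=(\lambda-1)V\leq\lambda^n-1 .$$

\begin{ex}
Consider the single fold map $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto e_2e_1$ on the rose $R_n$, for $n\geq2$. The edge lengths are $1,\lambda,\dots,\lambda^{n-1}$, and $\lambda^n=\lambda+1$. The doubled edge maps to $e_2$, so $t_1=\lambda$ and the weighted bound is an equality.
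\end{ex}

\subsection{The inequality of Ham and Song}
Let $M$ be an irreducible non-negative integer $n\times n$ matrix with spectral radius $\lambda$ and entry sum $|M|$. Let $v$ be a positive right eigenvector with least entry $1$ and entry sum $V$. The column sums $s_j$ of $M$ are at least $1$, so
$$|M|-n\ \leq\ \sum_j(s_j-1)v_j\ =\ (\lambda-1)V.$$
Estimate \eqref{two} holds for $M$ by the same proof. This recovers the inequality $\lambda^n\geq|M|-n+1$ of \cite{HS07}.

\begin{thebibliography}{AHLP24}

\bibitem[Ago11]{Ago11}
I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. \textbf{560} (2011), 1--17. arXiv:1008.1606.

\bibitem[AHLP24]{AHLP24}
N.~Andrew, P.~Hillen, R.~A.~Lyman and C.~E.~Pfaff, \emph{Low complexity among principal fully irreducible elements of} Out$(F_3)$, arXiv:2405.03681.

\bibitem[AKR15]{AKR15}
Y.~Algom-Kfir and K.~Rafi, \emph{Mapping tori of small dilatation expanding train-track maps}, Topology Appl. \textbf{180} (2015), 44--63. arXiv:1209.5635.

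\bibitem[BH92]{BH92}
M.~Bestvina and M.~Handel, \emph{Train tracks and automorphisms of free groups}, Ann. of Math. (2) \textbf{135} (1992), 1--51.

\bibitem[FM11]{FM11}
S.~Francaviglia and A.~Martino, \emph{Metric properties of Outer space}, Publ. Mat. \textbf{55} (2011), 433--473. arXiv:0803.0640.

\bibitem[Hil25]{Hil25}
P.~Hillen, \emph{Latent symmetry of graphs and stretch factors in} Out$(F_r)$, Groups Geom. Dyn. (2025), DOI 10.4171/GGD/918. arXiv:2409.19446.

\bibitem[HS07]{HS07}
J.-Y.~Ham and W.~T.~Song, \emph{The minimum dilatation of pseudo-Anosov 5-braids}, Experiment. Math. \textbf{16} (2007), 167--179. arXiv:math/0506295.

\bibitem[Sen81]{Sen81}
E.~Seneta, \emph{Non-negative matrices and Markov chains}, 2nd ed., Springer, 1981.

\bibitem[Sta83]{Sta83}
J.~R.~Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
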